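\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\nxt}{next}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\A}{\mathbb A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title[Almost clopen sets of two types]{Simple almost clopen subsets of
$\mathbb N^*$ of two different types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tie-points, simple $P$-points, gaps, idempotent ultrafilters}
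\subjclass{54D80, 03E35, 03E17}

\begin{document}

\begin{abstract}
Dow and Shelah proved that the type of a simple almost clopen subset of
$\mathbb N^*$ is either $\mathfrak b$ or $\mathfrak d$, and asked whether
two types can occur in the same model. We show that they can. For every
regular $\lambda>\aleph_1$ it is consistent that there are simple almost
clopen sets of type $\aleph_1$ and of type $\lambda$. The forcing has to
split gaps cofinally often while preserving a $P$-point. We obtain it as
the invariant part of a ccc Boolean algebra with a group action, built
from idempotent ultrafilters. We also prove in ZFC that if
$\mathfrak b<\mathfrak d$, then every simple almost clopen set of type
$\kappa$ gives rise to a simple $P_\kappa$-point.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the notions involved and the results that lead to our
problem. We identify $\mathbb N$ with $\omega$. The space $\mathbb N^*$
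consists of the free ultrafilters on $\omega$, and $a^*$ is the clopen
set of those that contain $a$. A point $x$ is a \emph{tie-point}
\cite{DS1} if $\mathbb N^*\setminus\{x\}$ is the union of two disjoint
open sets, each of which accumulates at $x$.

\begin{definition}\cite{DS}
A regular closed set $A\subset\mathbb N^*$ is almost clopen if its
boundary is a single point $x_A$. For a regular cardinal $\kappa$, such
a set is simple of type $\kappa$ if the ideal
$\mathcal I_A=\{a\subset\omega:a^*\subset A\}$ has a cofinal strictly
$\subset^*$-increasing chain of length $\kappa$.
\end{definition}

A free ultrafilter is a \emph{simple $P_\kappa$-point} if it is generated,
mod finite, by a strictly $\subset^*$-decreasing sequence of length
$\kappa$. To make such a point the boundary of a simple almost clopen
set, one divides the complements of the generators coherently in two.

\begin{proposition}\label{crit}
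Let $\kappa$ be regular and let $\{a_\alpha:\alpha<\kappa\}$ be a
$\subset^*$-decreasing sequence generating $x\in\mathbb N^*$. Suppose
that $\omega\setminus a_\alpha$ is the disjoint union of $A_\alpha$ and
$B_\alpha$, that both of these sequences are $\subset^*$-increasing, and
that neither is eventually constant mod finite. Then
$A=\{x\}\cup\bigcup_\alpha A_\alpha^*$ is a simple almost clopen set of
type $\kappa$.
\end{proposition}

\begin{proof}
The open sets $\bigcup_\alpha A_\alpha^*$ and $\bigcup_\alpha B_\alpha^*$
partition $\mathbb N^*\setminus\{x\}$. Neither is compact, so both
accumulate at $x$. If $a^*\subset A$, then $a\notin x$, and by
compactness $a\subset^*A_\alpha$ for some $\alpha$.
\end{proof}

When $\kappa=\aleph_1$ the sets $A_\alpha,B_\alpha$ can be chosen by
recursion, because two countable orthogonal families can always be
separated. This observation goes back to Fine and Gillman.

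\begin{corollary}\cite{FG}\label{FG}
Each simple $P_{\aleph_1}$-point is the boundary point of a simple almost
clopen set of type $\aleph_1$.
\end{corollary}

For larger $\kappa$ the recursion may run into a gap at a stage of
uncountable cofinality, and this cannot always be avoided. Under PFA there
are simple $P_{\aleph_2}$-points but no tie-points (\cite{Ba,vDKvM}, see
\cite{DS}). On the other hand, Veli\v ckovi\'c \cite{Ve} forced a simple
$P_{\aleph_2}$-point that is a tie-point, in order to obtain a non-trivial
autohomeomorphism of $\mathbb N^*$ under Martin's Axiom. Dow and Shelah
found two restrictions on types that hold in ZFC.

\begin{proposition}\cite[Theorems 2.4 and 2.5]{DS}\label{DS}
The type of a simple almost clopen set $A$ is $\mathfrak b$ or
$\mathfrak d$. If $\{x_A\}\cup(\mathbb N^*\setminus A)$ is simple too,
then the two sets have the same type.
\end{proposition}

Nyikos had proved the analogue of the first statement for simple
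$P_\kappa$-points, and had asked whether two values of $\kappa$ can occur
together. Blass and Shelah \cite{BS1} gave a model for this, but in 2005
Dow found a flaw in that part of their paper. The question was settled by
Br\"auninger and Mildenberger, with a countable support iteration
involving posets of Guzm\'an and Kalajdzievski \cite{GK}.

\begin{proposition}\cite{BM}\label{BM}
It is consistent that there are both a simple $P_{\aleph_1}$-point and a
simple $P_{\aleph_2}$-point.
\end{proposition}

\section{Tie-points of different types}

Proposition \ref{DS} rules out two types on the two sides of one
tie-point. The first problem posed in \cite{DS}, Question 2.1, is whether
two types can occur at all. The next, Question 2.2, is whether a type can
exceed $\mathfrak b$. Our main theorem answers both, with no bound on the
larger type.

\begin{theorem}\label{main}
Assume CH and let $\lambda>\aleph_1$ be regular. There is a cofinality
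preserving forcing extension in which $\mathbb N^*$ has a simple almost
clopen set of type $\aleph_1$ and a simple almost clopen set of type
$\lambda$. Their boundary points are a simple $P_{\aleph_1}$-point and a
simple $P_\lambda$-point.
\end{theorem}

By Proposition \ref{DS}, this model satisfies $\mathfrak b=\aleph_1$ and
$\mathfrak d=\lambda$. Question 2.3 of \cite{DS} asks whether a simple
almost clopen set of type $\kappa$ yields a simple $P_\kappa$-point. It
does whenever $\mathfrak b$ and $\mathfrak d$ differ, so every model with
two types must also solve the problem of Nyikos.

\begin{theorem}\label{zfc}
If $\mathfrak b<\mathfrak d$ and $A$ is a simple almost clopen set of type
$\kappa$, then some finite-to-one image of $x_A$ is a simple
$P_\kappa$-point.
\end{theorem}

Proposition \ref{BM} is the closest earlier result to Theorem \ref{main}.
The additional difficulty is present already for $\lambda=\aleph_2$. We
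have to split a gap at many stages of uncountable cofinality, and we have
to preserve an ultrafilter of character $\aleph_1$ while doing so. The
usual poset for splitting a gap adds a Cohen real, and so it preserves no
ultrafilter.

Our solution is to add one generic set $h$ that separates all the
$A_\alpha$ from all the $B_\alpha$, and to let the group of finite
modifications of $h$ act on the forcing. At stage $\alpha$ we set aside an
invariant copy $h_\alpha$ of $h$ and let $h$ vary again on a thinner set
$a_\alpha$. A recurrence property of the action keeps this possible. The
final model is generated by the invariant conditions, so it contains
every $h_\alpha$ but not $h$.

Several ingredients are borrowed. Two-dimensional systems of forcings come
from Blass and Shelah \cite{BS2}, and our way of extending ultrafilters
by compactness descends from that paper and from Canjar \cite{Ca}. We use
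idempotents as in the Galvin--Glazer proof of Hindman's theorem (see
\cite{HS}). The resulting forcings are relatives of Matet forcing with a
union ultrafilter, whose effect on $P$-points was analyzed by Eisworth
\cite{Ei}. Antichains are sealed at limits of countable cofinality in the
manner of Jensen (see \cite{DJ}). The proof of Theorem \ref{zfc} adapts
the argument that $\mathfrak r<\mathfrak d$ implies
$\mathfrak u=\mathfrak r$ \cite{Au}.

The proofs occupy the next section. They leave the following problems
open.

\begin{question}
Can there be simple almost clopen sets of two different types that are
both greater than $\aleph_1$?
\end{question}

\begin{question}
Can the simple $P_\lambda$-point in Theorem \ref{main} be the only fixed
point of an involution of $\mathbb N^*$?
\end{question}

\section{Proofs}

For an infinite $e\subset\omega$, let $\nxt(e,k)$ be the least member of
$e$ above $k$. For an ultrafilter $x$, write $f<_xg$ if
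$\{k:f(k)<g(k)\}\in x$. A set $y$ \emph{splits} $e$ if $e\cap y$ and
$e\setminus y$ are both infinite.

\begin{proof}[Proof of Theorem \ref{zfc}]
Let $x=x_A$, and let $e_\alpha$ ($\alpha<\kappa$) be the successive
differences of a chain witnessing that $A$ is simple. If $X\in x$, then
$A\setminus X^*$ is clopen, and so $e_\alpha\subset^*X$ for all large
$\alpha$.

We first show that some $g$ is a $<_x$-bound for $\nxt(e_\alpha,\cdot)$
for $\kappa$ many $\alpha$. If not, these functions are $<_x$-cofinal and
no smaller family is. For an increasing $f$ there are then $\alpha,\beta$
such that $f<\nxt(e_\alpha,\cdot)$ on a tail of $e_\beta$. Hence
$f<^*\nxt(e_\alpha,\nxt(e_\beta,\cdot))$, which shows that
$\mathfrak d\le\kappa$. Also, fewer than $\kappa$ increasing functions
have a $<_x$-bound $g$, and there is one $\beta$ such that each of them is
below $g$ on a tail of $e_\beta$. Then $g(\nxt(e_\beta,\cdot))$ bounds
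them mod finite. So $\kappa\le\mathfrak b$, contrary to
$\mathfrak b<\mathfrak d$.

We may therefore assume that $\nxt(e_\alpha,\cdot)<_xg$ for all $\alpha$.
Partition $\omega$ into consecutive intervals $I_n$ with
$g(k)<\min I_{n+2}$ for $k\in I_n$. Choose the parity of $n$ for which
$\bigcup_nI_n\in x$, and let $f$ be a finite-to-one map that is constant on
$I_n\cup I_{n+1}$ for each $n$ of that parity. Then
$f(k)=f(\nxt(e_\alpha,k))$ for $x$-almost all $k$, so
$f[e_\alpha]\in f(x)$. Each member of $f(x)$ almost contains
$f[e_\alpha]$ for all large $\alpha$. Thus a subsequence of these sets, of
length $\kappa$, is strictly $\subset^*$-decreasing and generates $f(x)$.
\end{proof}

The rest of the paper proves Theorem \ref{main}. We first force with the
countable partial functions from $\lambda$ to $\omega_1$. By CH this
preserves cofinalities. Call the extension $V$ and the generic function
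$\rho$.

\begin{lemma}\label{fast}
In $V$, if $\langle\delta_i:i<\omega_1\rangle$ is an increasing continuous
sequence in $\lambda$, then $\{i:\rho(\delta_i)\ge i\}$ is stationary.
\end{lemma}

\begin{proof}
Take names for the sequence and for a cub $E$, and a condition $r_0$
deciding $\delta=\sup_i\delta_i$. Choose decreasing conditions $r_n$ and
increasing ordinals $i_n$ such that $r_{n+1}$ forces $i_n\in E$ and gives
$\delta_{i_n}$ a value above $\delta\cap\dom r_n$. Let $i=\sup_ni_n$. The
union of the $r_n$ forces $i\in E$ and gives $\delta_i$ a value outside
its own domain. Extend it so that $\rho(\delta_i)=i$.
\end{proof}

Next we perform a finite support iteration of length $\omega_1$ over $V$,
with intermediate models $W_\eta$ and final model $W$. At stage $\eta$ we
take a free ultrafilter of $W_\eta$ containing the sets $u_\zeta$
($\zeta<\eta$) and add a pseudointersection $u_\eta$ of it by the usual
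$\sigma$-centered poset. Thus the $u_\eta$ are $\subset^*$-decreasing and
no set in $W_\eta$ splits $u_\eta$. By the ccc, every countable subset of
a member of some $W_\eta$ lies in some $W_\zeta$. Moreover,
\begin{equation}\label{unb}
\text{for each $g\in\omega^\omega\cap W_\eta$ there is a $j$ with }
u_\eta\cap[j,g(j)]=\emptyset .
\end{equation}
Indeed, take intervals $I_n$ partitioning $\omega$ with
$g(\min I_n)\le\max I_n$. Then $u_\eta$ misses almost all of the even ones
or almost all of the odd ones.

\medskip

We need some algebraic notation. Let $\Gamma$ be the group of finite
subsets of $\omega$ under symmetric difference, which we write as $+$. The
letter $\tau$ ranges over finite subsets of $\Gamma$. When $\Gamma$ acts by
automorphisms on a Boolean algebra, put
\[
b^\tau=b\wedge\bigwedge_{t\in\tau}t\cdot b .
\]

\begin{definition}
Let $B$ be a complete Boolean algebra and let $C$ be a subalgebra on which
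$\Gamma$ acts. A family $w=\langle w_{j\tau i}\rangle$ in $B$, where
$i,j\in\omega$, is a recurrent system for $(B,C)$ if
$b\le\bigvee_{\tau,i}(w_{j\tau i}\wedge b^\tau)$ for all $j$ and all
$b\in C$.
\end{definition}

If $p$ is an idempotent endomorphism of a complete Boolean algebra $\A$,
then $p[\A]$ is complete, and the join in $p[\A]$ of a set $X$ is
$p(\bigvee X)$. For endomorphisms $q,r$ of $\A$, call $o\in\A$
\emph{$q$-open} if $o\le q(o)$, and say that $r$ \emph{follows} $q$ if
$r(o)\ge q(o)$ for each $q$-open $o$.

\begin{lemma}\label{follow}
The endomorphisms that follow $q$ are closed under composition. If $r$
follows $q$, then each $q$-open element is $r$-open. If also $q$ extends an
idempotent endomorphism $p$ of a subalgebra, then $r$ extends $p$.
\end{lemma}

\begin{proof}
If $o$ is $q$-open and $r,r'$ follow $q$, then $r'(o)\ge o$ and so
$r(r'(o))\ge r(o)\ge q(o)$. For $z\in\dom p$, the element $o=z\wedge p(z)$
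satisfies $q(o)=p(z)\ge o$. Hence $r(z)\ge p(z)$, and likewise
$r(\neg z)\ge p(\neg z)$.
\end{proof}

For each $\eta<\omega_1$ we shall define in $W_\eta$ a \emph{column}
$\langle L^\eta_\alpha,C^\eta_\alpha:\alpha<\lambda\rangle$ of algebras that
are complete in $W_\eta$. The recursion is carried out in $V$ with names,
so the whole construction up to column $\eta$ belongs to $W_\eta$. We omit
the superscript when the column is understood. Put
$C_{<\alpha}=\bigcup_{\gamma<\alpha}C_\gamma$ and $C_{<0}=\{0,1\}$. For a
sequence $\langle c_k\rangle$ and $X\subset\omega$, put
$c[X]=\bigwedge_{k\in X}c_k$. The requirements are as follows.

\begin{enumerate}
\item $\Gamma$ acts on $C_\alpha$. For $\gamma<\alpha$, the algebra
$C_\gamma$ is a complete subalgebra of $L_\alpha$, and it is a complete
subalgebra of $C_\alpha$ with the same action. In either algebra,
$\pi_\gamma(b)$ is the least member of $C_\gamma$ above $b$.

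\item For $\zeta<\eta$, the algebras $L^\zeta_\alpha$ and $C^\zeta_\alpha$
are subalgebras of $L^\eta_\alpha$ and $C^\eta_\alpha$ respectively, and
joins computed in $W_\zeta$ remain joins. These inclusions commute with
the inclusions, actions and projections in (1).

\item Let $(B,C)$ be $(L_\alpha,C_{<\alpha})$ or $(C_\alpha,C_\alpha)$. A
recurrent system $w\in W_\zeta$ for $(B^\zeta,C^\zeta)$ is recurrent in
all later columns, and each $b\in C^{\zeta+1}$ satisfies
\[
b\le\bigvee\{w_{j\tau i}\wedge b^\tau:u_\zeta\cap[j,i]=\emptyset\}.
\]

\item Each $C^\zeta_\alpha$, and each $L^\zeta_\alpha$ with
$\cf\alpha=\omega$ and $\zeta\ge\rho(\alpha)$, has the form
$p^\zeta[\A^\zeta]$. Here $\A^\zeta$ is a countable product of earlier
algebras of the column, to be specified below, and $p^\zeta$ is an
idempotent endomorphism. For $\zeta<\eta$, the map $p^\eta$ extends
$p^\zeta$. If $o\in\A^\zeta$ is $p^\zeta$-open,
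$\langle c_k\rangle\in W_\zeta$ is a sequence in $p^\zeta[\A^\zeta]$, and
$o\le\bigvee_ic[\omega\setminus i]$, then $o\wedge c[u_\zeta]$ is
$p^{\zeta+1}$-open.
\end{enumerate}

We do not regard $L_\alpha$ as a subalgebra of $C_\alpha$. By (2), a
$W_\eta$-generic filter on an algebra of column $\eta$ restricts to a
$W_\zeta$-generic filter in column $\zeta$.

Fix $\eta$. We construct column $\eta$ by recursion on $\alpha$, with
$L_\alpha$ before $C_\alpha$. An object is \emph{old} if it belongs to a
column $\zeta<\eta$, that is, to $W_\zeta$ or to the generic extension of
$W_\zeta$ under discussion. Let $u=u_\zeta$ if $\eta=\zeta+1$, and let
$u=\emptyset$ otherwise. Call a pair $(j,i)$ \emph{clear} if
$u\cap[j,i]=\emptyset$. By induction, an old recurrent system stays
recurrent through the old columns. So (3) will follow from
\begin{equation}\label{rec}
b\le\bigvee\{w_{j\tau i}\wedge b^\tau:(j,i)\text{ is clear}\}
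\end{equation}
for all old recurrent $w$ and all $b\in C^\eta$. (To see that $w$ is
recurrent in column $\eta$, apply \eqref{rec} to the system that repeats
one row $j$ of $w$.) We use (3) in the following form.

\begin{lemma}\label{local}
Suppose that \textup{(3)} holds for $(B,C)$ through column $\eta$, and let
$G\subset B^\eta$ be generic. Let $\langle\cW_j:j\in\omega\rangle$ be an
old sequence of sets of pairs $(\tau,i)$. Assume that for each $j$ and each
old $b\in G\cap C$ there is a $(\tau,i)\in\cW_j$ with $b^\tau\in G$. Then
for each $b\in G\cap C^\eta$ there are $j$ and $(\tau,i)\in\cW_j$ such that
$b^\tau\in G$ and $(j,i)$ is clear.
\end{lemma}

\begin{proof}
Let the sequence belong to column $\zeta$, where $\zeta+1=\eta$ if $\eta$
is a successor. Choose a name for it in $W_\zeta$ such that $1$ forces the
assumption for $b\in C^\zeta$. This can be done by using the set of all
pairs wherever the assumption fails. Then
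$w_{j\tau i}=\bv{(\tau,i)\in\cW_j}$ is a recurrent system, and (3)
applies.
\end{proof}

To check the last sentence of (4) when $\eta=\zeta+1$, we put
$o_{lj}=o\wedge c[(u\cap l)\cup[l,j)]$. For each $l$, this is an old
sequence of $p^\zeta$-open elements, and
\begin{equation}\label{gap}
\begin{gathered}
o\wedge c[u]\le\bigvee_l\bigwedge_jo_{lj},\\
o_{lj}\wedge c[\omega\setminus i]\le o\wedge c[u]
\quad\text{whenever $(j,i)$ is clear.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{The algebra $L_\alpha$.}
There are three cases.

\smallskip
\noindent\emph{Case 1: $\cf\alpha\ne\omega$ or $\eta<\rho(\alpha)$.}
This includes $0$ and the successor ordinals. Let $L_\alpha$ be the
completion of $C_{<\alpha}$. For $\alpha=0$, inequality \eqref{rec} follows
from \eqref{unb}. Suppose that $\alpha>0$, and let $b\in C_\gamma$ be
non-zero, where $\gamma<\alpha$. If $D\in W_\zeta$ is predense in
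$C^\zeta_{<\alpha}$, then $\pi_\gamma[D]$ is predense in $C^\zeta_\gamma$
and hence in $C^\eta_\gamma$. So $b$ meets a member of $D$. This gives
(2), since projections preserve joins. If $w$ is an old recurrent system,
then $\langle\pi_\gamma(w_{j\tau i})\rangle$ is one for
$(C_\gamma,C_\gamma)$. So there are $\tau$ and a clear $(j,i)$ such that
$b^\tau$ meets $\pi_\gamma(w_{j\tau i})$, and therefore meets
$w_{j\tau i}$. As such $b$ are dense in $L_\alpha$, we have \eqref{rec}.

\smallskip
For the other two cases, let $\langle\alpha_n\rangle\in V$ be increasing
and cofinal in $\alpha$, the same in all columns, and let
$\A=\prod_nC_{\alpha_n}$. For $b\in C_{<\alpha}$, define $\bar b\in\A$ by
$\bar b(n)=b$ if $b\in C_{\alpha_n}$ and $\bar b(n)=0$ otherwise. A
\emph{guide} is an endomorphism $r$ of $\A$ such that $r(z)(n)=b$ whenever
$b\in C_{\alpha_n}$ and $z$ is eventually equal to $b$. Guides are closed
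under composition, and $r(z)$ is unaffected by finite changes to $z$. A
set of guides is \emph{closed} if it has the form
\[
\cK=\{r:r(z)(n)=1\text{ for all $n$ and all }z\in F_n\},
\]
where each $F_n$ is a filter on $\A$ containing the sequences that are
eventually $1$. Any family of conditions $r(z)\ge z'$ defines a closed
set, because such a condition says that
$r(z\vee\neg\overline{z'(n)})(n)=1$ for all $n$. The next lemma is a
Boolean-valued version of the Ellis--Numakura lemma.

\begin{lemma}\label{EN}
The set $\cK$ is non-empty if and only if, for every $n$, the only
$b\in C_{\alpha_n}$ with $\bar b\in F_n$ is $1$. If $\cK$ is non-empty and
closed under composition, then it contains an idempotent.
\end{lemma}

\begin{proof}
We use Sikorski's theorem that a homomorphism from a subalgebra into a
complete Boolean algebra extends to the whole algebra. The stated
condition is clearly necessary. If it holds, then $b\mapsto\bar b/F_n$
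embeds $C_{\alpha_n}$ in $\A/F_n$. An extension of the inverse map serves
as the $n$th coordinate of a member of $\cK$.

It follows that a chain of non-empty closed sets has non-empty
intersection. So for the second statement we may take $\cK$ to be a minimal
non-empty closed semigroup. Fix $p\in\cK$. We claim that
$\cK p=\{r\circ p:r\in\cK\}$ is the closed set given by the filters
$p^{-1}[F_n]$. One inclusion is immediate. If $r'$ is in that closed set,
then $p(z)/F_n\mapsto r'(z)(n)$ is a well-defined homomorphism on a
subalgebra of $\A/F_n$, and it sends $\bar b/F_n$ to $b$ for
$b\in C_{\alpha_n}$. Extending these maps gives $r\in\cK$ with
$r\circ p=r'$. By minimality $\cK p=\cK$. Hence
$\{r\in\cK:r\circ p=p\}$ is a non-empty closed semigroup. It must equal
$\cK$, so $p\circ p=p$.
\end{proof}

We shall choose an idempotent guide $p$, put $L_\alpha=p[\A]$, and
identify $b\in C_{<\alpha}$ with $p(\bar b)$. If $b\in C_\gamma$ and
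$z\in L_\alpha$, then $z\wedge p(\bar b)=0$ exactly when
$z(m)\wedge b=0$ for all $m$ with $\alpha_m\ge\gamma$. Thus $C_\gamma$ is a
complete subalgebra, and
$\pi_\gamma(z)=\bigvee\{\pi_\gamma(z(m)):\alpha_m\ge\gamma\}$. This
formula does not depend on the column. Hence (2) holds between two columns
of this kind as soon as the later guide extends the earlier one.

\smallskip
\noindent\emph{Case 2: $\cf\alpha=\omega$ and $\eta=\rho(\alpha)$.}
For a dense open set $D\subset C_{<\alpha}$ in $W_\eta$, let
$z_D=\bigvee\{\bar b:b\in D\}$. These elements form a filter base, and if
$z_D\le\bar b$ on a tail, then $b=1$. By Lemma \ref{EN}, the guides $r$
with $r(z_D)=1$ for all $D$ form a non-empty closed semigroup. Let $p$ be
an idempotent in it. Since $p(\bar b)\ge\bar b$, we obtain that
\begin{equation}\label{seal}
\text{every predense subset of $C^\eta_{<\alpha}$ in $W_\eta$ is predense
in $L^\eta_\alpha$.}
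\end{equation}
So the completion of $C_{<\alpha}$ is a complete subalgebra of $L_\alpha$,
and (2) and \eqref{rec} follow from the argument of Case 1.

\smallskip
\noindent\emph{Case 3: $\cf\alpha=\omega$ and $\eta>\rho(\alpha)$.}
Let $p^-$ be the union of the guides chosen in the old columns. We first
define a guide $q$, which need not be idempotent. Fix $n$, write $\pi$ for
$\pi_{\alpha_n}$, and let $G\subset C_{\alpha_n}$ be generic over $W_\eta$.
Call $z\in\A$ \emph{alive} if $\pi(z(m))\in G$ for infinitely many $m$.
Call an old $z$ \emph{large} if $p^-(z)(n)\in G$. A large element is alive.
Otherwise the old element $b=\neg\bigvee_{m\ge k}\pi(z(m))$ is in $G$ for
some $k\ge n$, while $p^-(z)(n)\wedge b=0$ because $z\wedge\bar b$ is
eventually $0$.

A \emph{task} is a family $z=\langle z_{j\tau i}\rangle\in W_\zeta$ in
$\A^\zeta$, for some $\zeta<\eta$, such that
$\bigvee_{\tau,i}(z_{j\tau i}\wedge\overline{b^\tau})$ is large for all $j$
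and all old $b\in G$. For a task $z$ and any $b\in G$, put
\[
e(z,b)=\bigvee\{z_{j\tau i}\wedge\overline{b^\tau}:(j,i)\text{ is clear}\}.
\]
This element is alive. To see it, fix $k\ge n$ and apply Lemma
\ref{local}, for the algebra $C_{\alpha_n}$, to
\[
\cW_j=\{(\tau,i):\pi(z_{j\tau i}(m))\in G\text{ for some }m\ge k\}.
\]
The assumption of that lemma holds because large elements are alive. Two
tasks $z',z''$ merge into the task
\[
z_{j\tau i}=\bigvee\{z'_{j\tau'i'}\wedge z''_{j\tau''i''}:
\tau'\cup\tau''=\tau,\ \max(i',i'')=i\},
\]
and $e(z,b'\wedge b'')\le e(z',b')\wedge e(z'',b'')$ from coordinate $n$
on. Hence in $W_\eta[G]$ there is an ultrafilter on $\A$ containing every
$e(z,b)$ and every sequence that is eventually equal to a member of $G$.
Fix a name for it, and let $q(y)(n)$ be the Boolean value of the statement
that $y$ belongs to it. Doing this for all $n$ defines a guide $q$.

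We apply the definition to three kinds of task. In the first two, entries
not mentioned are $0$. If $y$ is large, then $z_{j\emptyset0}=y$ is a task
with $e(z,1)\le y$. So $q$ extends $p^-$. Next let $o$ and $c_k$ be as in
(4), with $(o\wedge c[u])(n)\in G$. By \eqref{gap}, there is an $l$ such
that all the $o_{lj}$ are large. Then
$z_{j\emptyset i}=o_{lj}\wedge c[\omega\setminus i]$ is a task with
$e(z,1)\le o\wedge c[u]$. So $o\wedge c[u]$ is $q$-open. Finally, an old
recurrent system $w$ for $(L_\alpha,C_{<\alpha})$ is a task, as one sees by
taking the $n$th coordinate in its defining inequality. Therefore
$q(e(w,b))(n)\ge b$ whenever $b\in C_{\alpha_n}$, that is,
$q(e(w,b))\ge\bar b$. Also $e(w,b)$ is $q$-open, being a join of $q$-open
elements.

By Lemmas \ref{follow} and \ref{EN}, some idempotent guide $p$ follows $q$.
It extends $p^-$ and satisfies (4). Moreover $p(e(w,b))\ge\bar b$, and
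applying $p$ again gives $p(e(w,b))\ge p(\bar b)$. This is \eqref{rec}.

\medskip
\noindent\textbf{The algebra $C_\alpha$.}
Let $S$ be the group $\Gamma\times\Gamma$, and identify $t\in\Gamma$ with
$(t,\emptyset)\in S$. Then $\Gamma$ acts on subsets of $S$ by translation.
For $y\subset\omega$ put
\[
S(y)=\{(t,v)\in S:\emptyset\ne t\subset v\subset y\}.
\]
An ultrafilter $r$ on $S$ defines the endomorphism
$r(Z)=\{s:Z+s\in r\}$ of $\mathcal P(S)$. It commutes with translations,
and $Z\in r$ exactly when $0\in r(Z)$. Composition of these endomorphisms
is the usual operation on $\beta S$. By the Ellis--Numakura lemma
\cite{HS}, each non-empty closed subsemigroup of $\beta S$, or of
$\beta\Gamma$, contains an idempotent.

Let $G\subset L_\alpha$ be generic over $W_\eta$. For $b\in C_{<\alpha}$
put $\hat b=\{(t,v)\in S:t\cdot b\in G\}$. In $W_\eta[G]$ we shall choose
an idempotent $p\in\beta S$ and a free ultrafilter $\cU$ on $\omega$,
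extending those chosen in the old columns, such that
\begin{equation}\label{pU}
\hat b\in p\ \text{ for }b\in G\cap C_{<\alpha},\qquad
S(y)\in p\ \text{ for }y\in\cU .
\end{equation}
Before making the choice we explain how it is used.

In $W_\eta$, identify names for subsets of $S$ with members of
$\A=L_\alpha^S$. A name for $p$ induces an idempotent endomorphism of $\A$,
also called $p$, and we put $C_\alpha=p[\A]$. The group $\Gamma$ acts by
translation. We have $\hat b+(t,v)=\widehat{t\cdot b}$, so \eqref{pU}
implies $p(\hat b)=\hat b$. Thus $b\mapsto\hat b$ is an equivariant
embedding of $C_{<\alpha}$ in $C_\alpha$, and this is the inclusion
required in (1). It has projections
\[
\pi_\gamma(c)=\bigvee_{(t,v)\in S}t\cdot\pi_\gamma(c(t,v)).
\]
Since $p$ extends the old ultrafilters, (1) and (2) follow. There is also
a complete embedding $\iota_\alpha:L_\alpha\to C_\alpha$ onto the constant
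functions. Its values are $\Gamma$-invariant, and
$\iota_\alpha(b)=\hat b$ for invariant $b\in C_{<\alpha}$.

Define $C_\alpha$-names $d_\alpha$ and $a_\alpha$, the same in all
columns, by
\[
\bv{k\in d_\alpha}=\{(t,v):k\in t\},\qquad
\bv{k\in a_\alpha}=\{(t,v):k\in v\}.
\]
These sets are fixed by $p$ because $\cU$ is free. The name $a_\alpha$ is
invariant, while $t\in\Gamma$ carries $d_\alpha$ to
$d_\alpha\mathbin\triangle t$.

\begin{lemma}\label{unsplit}
$C_\alpha$ forces that $d_\alpha$ is infinite, that
$d_\alpha\subset^*a_\alpha$, and that $a_\alpha\subset^*\iota_\alpha(y)$
for each $L_\alpha$-name $y$ of a member of $\cU$. In particular, no set
with a name in the range of $\iota_\alpha$ splits $a_\alpha$.
\end{lemma}

\begin{proof}
Let $c\in C_\alpha$ with $c(s)\ne0$, and let $n$ exceed the integers
occurring in $s$. Let $z\in\A$ name the set $s+S(y\setminus n)$. Then
$p(z)(s)=1$, so $c\wedge p(z)\ne0$. For $k\ge n$, the element $z$ is
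disjoint from $\bv{k\in d_\alpha\setminus a_\alpha}$ and from
$\bv{k\in a_\alpha\setminus\iota_\alpha(y)}$, and hence so is $p(z)$. Also
$c\wedge z\ne0$, so $c$ meets $\bv{k\in d_\alpha}$ for some $k\ge n$.
\end{proof}

In column $0$ we shall put $a_\gamma$ into $\cU$ for every
$\gamma<\alpha$. Since $a_\gamma$ is invariant, Lemma \ref{unsplit} then
gives $a_\alpha\subset^*a_\gamma$. This needs one more induction
hypothesis. Call $\tau\subset\Gamma\setminus\{\emptyset\}$
\emph{$N$-chromatic} if every partition of $\omega$ into $N$ pieces has a
piece that includes a member of $\tau$. We require the following.
\begin{enumerate}
\item[(5)] For each non-zero $b\in C^0_\alpha$ and all $N,n\in\omega$, there
is an $N$-chromatic $\tau$ with
$b^\tau\wedge\bv{\bigcup\tau\subset a_\alpha\setminus n}\ne0$.
\end{enumerate}

\begin{lemma}\label{first}
If $\eta=0$, then $p$ and $\cU$ can be chosen so that \eqref{pU} and
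\textup{(5)} hold and $a_\gamma\in\cU$ for all $\gamma<\alpha$.
\end{lemma}

\begin{proof}
Work in $W_0[G]$. For $b\in G\cap C_{<\alpha}$ and $y\subset\omega$, let
\[
Y(b,y)=\{t\in\Gamma:\emptyset\ne t\subset y,\ t\cdot b\in G\}.
\]
The sets $Y(b,a_\gamma\setminus n)$ with $\gamma<\alpha$ form a filter
base. By genericity and (5) below $\alpha$, each of them includes an
$N$-chromatic family for every $N$. (If $\alpha=0$, use the sets
$Y(1,\omega\setminus n)$ instead.) Call $y$ small if one of these sets has
no member contained in $y$. Then finitely many small sets cannot cover
$\omega$, so there is an ultrafilter $\cU$ with no small member. It is
free, it contains each $a_\gamma$, and $Y(b,y)\ne\emptyset$ for all
$y\in\cU$.

If $t\in Y(b,y)$ and $n>\max t$, then
$t+Y(t\cdot b,y\setminus n)\subset Y(b,y)$. So the ultrafilters on $\Gamma$
containing all $Y(b,y)$ with $y\in\cU$ form a non-empty closed semigroup.
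Let $p_1$ be an idempotent in it. Each $Z\in p_1$ has a member inside each
$y\in\cU$, so by compactness it includes $N$-chromatic families. Choosing
$t\in Z$ with $Z+t\in p_1$, we see that $Z$ includes a set
$t+(\{\emptyset\}\cup\tau)$ with $\tau$ being $N$-chromatic.

Call $(t,v)+(\{\emptyset\}\cup\tau)\subset S$ an \emph{$N$-star} if $\tau$
is $N$-chromatic and $\bigcup\tau\subset v$. We claim that every partition
of $\hat b\cap S(y)$ into $m$ pieces, where $y\in\cU$, has a piece
including an $N$-star. By the last paragraph and compactness, there is a
finite $Y\subset Y(b,y)$ such that each $m$-coloring of $Y$ is constant on
some $t+(\{\emptyset\}\cup\tau)\subset Y$ with $\tau$ being $N$-chromatic.
Put $v=\bigcup Y$ and color $t\in Y$ by the piece containing $(t,v)$. This
proves the claim.

Consequently there are ultrafilters on $S$ that satisfy \eqref{pU} and
whose members all include $N$-stars for every $N$. They form a closed set.
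If $r,r'$ belong to it, then so does $r\circ r'$. Indeed
$r'(\hat b)=\hat b$ and $r'(S(y))\supset S(y)$. If $r'(Z)$ includes an
$N$-star $\sigma$, then for $r'$-almost all $s$ the set $\sigma+s$ is an
$N$-star included in $Z$. Let $p$ be an idempotent in this semigroup.

To check (5), let $s_0\in c=p(c)\subset S$, and let $n$ exceed the integers
occurring in $s_0$. The set $(c+s_0)\cap S(\omega\setminus n)$ is in $p$,
so it includes an $N$-star $s+(\{\emptyset\}\cup\tau)$. Then
$s_0+s\in c^\tau$, the second coordinate of $s_0+s$ includes $\bigcup\tau$,
and $\bigcup\tau$ is disjoint from $n$.
\end{proof}

\begin{lemma}\label{later}
If $\eta>0$, then $p$ and $\cU$ can be chosen to extend the old choices
and to satisfy \eqref{pU}, \eqref{rec} and \textup{(4)}.
\end{lemma}

\begin{proof}
Work in $W_\eta[G]$. Let $p^\zeta,\cU^\zeta$ ($\zeta<\eta$) be the old
choices and let $p^-=\bigcup_\zeta p^\zeta$. In this proof a \emph{task}
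is an old sequence $\langle\cW_j\rangle$ of sets of pairs $(\sigma,i)$,
with $\sigma\subset S$ finite, such that for every $j$ and every $Z\in p^-$
there is a $(\sigma,i)\in\cW_j$ with $\sigma\subset Z$. A set $Z$
\emph{solves} the task if $\sigma\subset Z$ for some $(\sigma,i)\in\cW_j$
with $(j,i)$ clear. Two tasks are merged by taking the pairs
$(\sigma\cup\sigma',\max(i,i'))$, and a solution of the merged task solves
both.

\begin{claim}
Given a task, an element $b\in G\cap C_{<\alpha}$, and partitions of $S$
and of $\omega$ into $N$ pieces, there are pieces $Z$ and $y$ such that
$Z\cap S(y)\cap\hat b$ solves the task.
\end{claim}

Let $\cW'_j$ consist of the pairs $(\tau,i)$ for which some finite
$F\subset\tau\times\Gamma$ has the following property. For all partitions
of $S$ and $\omega$ into $N$ pieces, there are pieces $Z,y$ and a
$(\sigma,i')\in\cW_j$ with $i'\le i$ and $\sigma\subset F\cap Z\cap S(y)$.
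This is a finite, hence absolute, condition, so the sequence
$\langle\cW'_j\rangle$ is old. Let $b'\in G\cap C_{<\alpha}$ be old, and let
$\zeta<\eta$ be a column containing $b'$ and the task. Any two partitions
in that column have pieces $Z\in p^\zeta$ and $y\in\cU^\zeta$, and then
$Z\cap S(y)\cap\widehat{b'}\in p^\zeta$. By compactness in that column,
for every $j$ there is a $(\tau,i)\in\cW'_j$ with $(b')^\tau\in G$. Lemma
\ref{local} for $L_\alpha$ now gives $(\tau,i)\in\cW'_j$ with $(j,i)$ clear
and $b^\tau\in G$. The corresponding $F$ is contained in $\hat b$, and the
claim follows.

For a task and a $b$, consider the pairs
$(q,\cU)\in\beta S\times\beta\omega$ such that $Z\cap S(y)\cap\hat b$
solves the task for all $Z\in q$ and $y\in\cU$. They form a closed set,
which is non-empty by the claim and compactness. These sets are directed
downwards, so we can fix a pair $(q,\cU)$ lying in all of them. The
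singletons from a given member of $p^-$ form a task. It follows that $q$
extends $p^-$ and satisfies \eqref{pU}, and hence that $\cU$ extends each
$\cU^\zeta$.

Let $o,c_k\subset S$ be the values of names as in (4), and let
$s\in o\cap c[u]$. By \eqref{gap}, there is an $l$ with $o_{lj}+s\in p^-$
for all $j$. Then
\[
\cW_j=\{(\{s'\},i):s+s'\in o_{lj}\cap c[\omega\setminus i]\}
\]
is a task, and each of its solutions meets $(o\cap c[u])+s$. So that set is
in $q$, and $o\cap c[u]$ is $q$-open.

Consider the following property of $r\in\beta S$, in which the names
$w_{j\tau i}$ are evaluated as subsets of $S$.
\begin{itemize}
\item[$(*)$] If $w$ is an old recurrent system for $(C_\alpha,C_\alpha)$
and $r(Z)\ne\emptyset$, then $w_{j\tau i}\cap Z^\tau\ne\emptyset$ for some
$\tau$ and some clear $(j,i)$.
\end{itemize}

\begin{claim}
The ultrafilter $q$ satisfies $(*)$.
\end{claim}

Suppose that $Z+s\in q$, and put
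\[
\cW_j=\{(s+s'+(\{\emptyset\}\cup\tau),\,i):s'\in w_{j\tau i}\}.
\]
It is enough to see that this is a task, since $Z+s$ then solves it. Let
$Y\in p^\zeta$, where $w$ is recurrent in column $\zeta$. The set
$c=p^\zeta(Y+s)$ contains $s$ and is the value of a member of
$C^\zeta_\alpha$. By recurrence, for each $j$ there are $\tau,i$ with
\[
\emptyset\ne w_{j\tau i}\cap c^\tau
=p^\zeta\bigl(w_{j\tau i}\cap(Y+s)^\tau\bigr).
\]
So there is an $s'\in w_{j\tau i}\cap(Y+s)^\tau$, and then
$s+s'+(\{\emptyset\}\cup\tau)\subset Y$. This proves the claim.

Let $\cK$ be the set of $r\in\beta S$ that follow $q$ and satisfy $(*)$. It
is closed and contains $q$. By Lemma \ref{follow} its members extend $p^-$,
so they fix each $w_{j\tau i}$. If $r,r'\in\cK$ and
$r(r'(Z))\ne\emptyset$, then for some $\tau$ and some clear $(j,i)$,
\[
\emptyset\ne w_{j\tau i}\cap r'(Z)^\tau=r'(w_{j\tau i}\cap Z^\tau).
\]
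Thus $\cK$ is a semigroup. Let $p\in\cK$ be idempotent. The sets in
\eqref{pU} are $q$-open members of $q$, so they are in $p$. Lemma
\ref{follow} gives (4). By $(*)$, each non-zero $b\in C_\alpha$ satisfies
$w_{j\tau i}\wedge b^\tau\ne0$ for some $\tau$ and some clear $(j,i)$. As
this applies to every non-zero element below a given one, \eqref{rec}
follows.
\end{proof}

The construction is complete. In $W$ put
\[
\bL_\alpha=\bigcup_{\eta<\omega_1}L^\eta_\alpha,\qquad
\bC_\alpha=\bigcup_{\eta<\omega_1}C^\eta_\alpha,\qquad
\bC_{<\alpha}=\bigcup_{\gamma<\alpha}\bC_\gamma .
\]
By (2), joins computed in a column remain joins in these algebras, and the
projections make $\bC_\gamma$ a regular subalgebra of $\bC_\alpha$ and of
$\bL_\alpha$ for $\gamma<\alpha$. If $\cf\alpha>\omega$, then
$\bC_{<\alpha}$ is dense in $\bL_\alpha$. The next lemma is the reason for
waiting until column $\rho(\alpha)$ before giving up the direct limit at
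$\alpha$.

\begin{lemma}\label{ccc}
The algebras $\bL_\alpha$, $\bC_\alpha$ and $\bC_{<\lambda}$ are ccc in
$W$.
\end{lemma}

\begin{proof}
We argue by induction. A subalgebra of a countable product of ccc Boolean
algebras is ccc. This takes care of $\bC_\alpha$, and of $\bL_\alpha$ when
$\cf\alpha=\omega$. Also $\bL_{\alpha+1}=\bC_\alpha$. If
$\cf\alpha>\omega_1$, then any $\aleph_1$ members of $\bC_{<\alpha}$ lie in
one $\bC_\gamma$. It remains to consider $\bC_{<\alpha}$ when
$\cf\alpha=\omega_1$.

Let $\langle\delta_i:i<\omega_1\rangle\in V$ be increasing, continuous and
cofinal in $\alpha$, and let $\mathcal A$ be a maximal antichain of
$\bC_{<\alpha}$. As $\bC_{\delta_j}$ is ccc, there is a countable
$D_j\subset\mathcal A$ whose projection to $\bC_{\delta_j}$ is predense.
Each $D_j$ is a subset of some $C^\beta_{\delta_\beta}$ and a member of
some $W_\beta$. Since $W$ is a ccc extension of $V$, we can find in $V$
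ordinals $\beta_j<\omega_1$ that serve in both roles, together with a
sequence of names for the $D_j$ in which the $j$th name belongs to stage
$\beta_j$ of the iteration. By Lemma \ref{fast} there is a limit ordinal
$i$, closed under $j\mapsto\beta_j$, with $\rho(\delta_i)\ge i$. Put
$\delta=\delta_i$, $\eta=\rho(\delta)$ and $D=\bigcup_{j<i}D_j$.

Then $D\in W_\eta$ and $D\subset C^\eta_{<\delta}$. A non-zero member of
$C^\eta_{\delta_j}$, where $j<i$, meets a member of $D_j$. So $D$ is
predense in $C^\eta_{<\delta}$, and so is $t\cdot D$ for each $t\in\Gamma$.
By \eqref{seal}, the elements $\hat b$ with $b\in D$ have join $1$ in every
coordinate of $(L^\eta_\delta)^S$. Hence $D$ is predense in
$C^\eta_\delta$, therefore in $\bC_\delta$, and therefore in
$\bC_{<\alpha}$. Thus $\mathcal A=D$ is countable.
\end{proof}

By Lemma \ref{ccc}, a name for a subset of $\omega$ over one of these
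algebras is determined by countably many conditions. So it can be given by
a sequence of Boolean values that lies in a single column $\eta$ and
belongs to $W_\eta$.

\begin{lemma}\label{pres}
Each of $\bL_\alpha$, $\bC_\alpha$ and $\bC_{<\lambda}$ forces that
$\{u_\eta:\eta<\omega_1\}$ generates an ultrafilter mod finite.
\end{lemma}

\begin{proof}
The statement holds in $W$, and no new reals appear at limits of
uncountable cofinality. So, by induction, we need only treat the union of
algebras $p^\eta[\A^\eta]$ as in (4), assuming the statement for the
factors of the product.

Let $b$ be a condition and let $c_k=\bv{k\in\dot y}$ give a name, with $b$
and $\langle c_k\rangle$ in column $\eta$. For each of the countably many
coordinates $s$, the sequence $\langle c_k(s)\rangle$ gives a name over the
corresponding factor. By induction and the ccc, there is a $\xi\ge\eta$
such that each of these names is forced not to split $u_\xi$. Let
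$\zeta=\xi+1$, and in $\A^\zeta$ put
$z=\bigvee_lc[u_\xi\setminus l]$. Then $\neg z$ is given by the same
formula with $\neg c_k$ in place of $c_k$. Replacing $\dot y$ by its
complement if necessary, we may assume that $b\wedge p^\zeta(z)\ne0$.

The element $o=b\wedge z\wedge p^\zeta(z)$ satisfies
$p^\zeta(o)=b\wedge p^\zeta(z)$, so it is non-zero and $p^\zeta$-open.
Choose $l$ with $o\wedge c[u_\xi\setminus l]\ne0$, and let
$X=(u_\zeta\cap u_\xi)\setminus l$. Apply (4) with $c_k$ replaced by $1$
for $k\notin u_\xi\setminus l$. It shows that the non-zero element
$o\wedge c[X]$ is $p^{\zeta+1}$-open. Its image under $p^{\zeta+1}$ is
therefore a non-zero condition below $b$ and below $c_k$ for all $k\in X$.
This condition forces $u_\zeta\subset^*\dot y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbf I$ be the algebra of $\Gamma$-invariant members of
$\bC_{<\lambda}$. It is a regular subalgebra, because
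$\bigvee_{t\in\Gamma}t\cdot b$ is the least invariant element above $b$.
Let $G\subset\bC_{<\lambda}$ be generic over $W$. Our model is
\[
M=W[G\cap\mathbf I].
\]
By Lemma \ref{ccc}, cofinalities are preserved. By Lemma \ref{pres}, the
sets $u_\eta$ generate a simple $P_{\aleph_1}$-point in $M$. Corollary
\ref{FG} gives a simple almost clopen set of type $\aleph_1$.

For $\alpha<\lambda$, let $R_\alpha$ be the family of subsets of $\omega$
in $W[G]$ named by $\iota_\alpha(y)$, where $y\in W_\eta$ is an
$L^\eta_\alpha$-name for some $\eta$. It is closed under Boolean
operations, and each infinite member is the disjoint union of two infinite
members. By Lemma \ref{unsplit}, no member of $R_\alpha$ splits
$a_\alpha$. In particular,
\begin{equation}\label{thin}
\text{if $y\in R_\alpha$ and $y\subset^*a_\alpha$, then $y$ is finite.}
\end{equation}
Each subset of $\omega$ in $M$ has a name in some $W_\eta$ whose Boolean
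values are invariant members of some $C^\eta_\gamma$. It therefore belongs
to $R_\alpha$ for all $\alpha>\gamma$. Hence the $\subset^*$-decreasing
sequence $\langle a_\alpha:\alpha<\lambda\rangle$, which lies in $M$,
generates a simple $P_\lambda$-point there.

Put $h=d_0$ and $h_\alpha=h\mathbin\triangle d_\alpha$ for
$0<\alpha<\lambda$. The coordinate $(t,v)$ of $\bv{k\in h}\in C_\alpha$ is
$t\cdot\bv{k\in h}$, which is $\bv{k\in h}$ if $k\notin t$ and its
complement if $k\in t$. Thus $h_\alpha=\iota_\alpha(h)$. It follows that
$h_\alpha\in R_\alpha$ and that the sequence of the $h_\alpha$ lies in
$M$. For $\alpha<\beta$ we have
\[
h_\alpha\mathbin\triangle h_\beta
=d_\alpha\mathbin\triangle d_\beta\subset^*a_\alpha .
\]
Since the name $h_\alpha$ is invariant, we also have
\[
h_\alpha\mathbin\triangle h_{\alpha+1}
=\iota_{\alpha+1}(h_\alpha\mathbin\triangle h)=\iota_{\alpha+1}(d_\alpha),
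\]
and this set is infinite by Lemma \ref{unsplit}.

Now let $A_\alpha=h_\alpha\setminus a_\alpha$ and
$B_\alpha=\omega\setminus(h_\alpha\cup a_\alpha)$. Both sequences are
$\subset^*$-increasing. Suppose that $A_\alpha=^*A_\gamma$ for all
$\alpha>\gamma$. For such $\alpha$, the set
$h_\alpha\mathbin\triangle A_\gamma$ belongs to $R_\alpha$ and is almost
contained in $a_\alpha$, so it is finite by \eqref{thin}. Then
$h_\alpha=^*h_{\alpha+1}$, which is false. The same argument, with
$\omega\setminus h_\alpha$ in place of $h_\alpha$, shows that the
$B_\alpha$ are not eventually constant. By Proposition \ref{crit}, $M$ has
a simple almost clopen set of type $\lambda$.
\end{proof}

\end{document}
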